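\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\vol}{vol}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\E}{\mathcal{E}}

\title{An elementary proof of the product theorem\\ in simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of de Saxc\'e's discretized Product Theorem for simple Lie groups. It uses no Larsen--Pink inequality and no sum-product or projection theorem. Instead, we run an elimination argument of Edgar--Miller type in the algebra spanned by the adjoint representation.
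\end{abstract}

\section{Introduction}

This note gives a new proof of the following growth theorem of de Saxc\'e \cite{saxce}. In the statement, $N(A,\delta)$ is the least number of balls of radius $\delta$ needed to cover $A$.

\begin{theorem}[Product Theorem]\label{main}
Every simple real Lie group $G$, of dimension $d$, has a neighborhood $U$ of the identity with the following property. For each $\sigma\in(0,d)$ there is $\epsilon>0$ such that, if $\delta>0$ is small enough and $A\subset U$ satisfies
\begin{enumerate}
\item $N(A,\delta)\leq\delta^{-\sigma-\epsilon}$,
\item $N(A,\rho)\geq\delta^{\epsilon}\rho^{-\sigma}$ for all $\rho\geq\delta$,
\item for each proper closed connected subgroup $H$, some $a\in A$ has $d(a,H)>\delta^\epsilon$,
\end{enumerate}
then
$$N(AAA,\delta)>\delta^{-\epsilon}N(A,\delta).$$
\end{theorem}

The cases of $SU(2)$ and $SL(2,\R)$ go back to Bourgain and Gamburd \cite{bgsu2} and to Bourgain and Yehudayoff \cite{by}. The proof in \cite{saxce} establishes Larsen--Pink inequalities for submanifolds of bounded complexity and uses them to find a rich torus. It then applies a result of Bourgain and Gamburd on diagonal matrices \cite[Corollary~8]{bgsud}, which depends on Bourgain's discretized sum-product theorem \cite{bourgain03,bourgain10}. A second proof, which covers all perfect groups, was found by He and de Saxc\'e \cite{hesaxce}. It goes through a sum-product theorem for representations, deduced from He's sum-product theorem in matrix algebras \cite{he}. Short proofs of sum-product estimates are now known on the line \cite{gkz,osw} and in normed division algebras \cite{oregan}, but using them in these arguments would still leave the passage from scalars to matrices.

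Our proof has three steps. Let $R$ be the set of elements of $\End\g$ obtained from $\Ad A$ by a bounded number of ring operations. First, for random real numbers $x_1,\dots,x_n$, the set $x_1R+\dots+x_nR$ contains a segment up to a small error; this is a Fourier computation. Second, the $x_j$ can be removed one at a time, so that $R$ itself nearly contains a segment. Third, letting $R$ act on small elements of $G$ fills a large ball with a bounded product set of $A$.

Apart from basic Lie theory and Fourier inversion, we use three classical facts, each stated where it is needed: Wedderburn's theorem, the \L ojasiewicz inequality, and Ruzsa's inequality for sets of small tripling.

\bigskip

The plan of introducing generic coefficients and then eliminating them is that of Edgar and Miller's solution of the Erd\H{o}s--Volkmann problem \cite{edgarmiller}. It was made quantitative on the real line by O'Regan, Shmerkin and Wang \cite{osw}, whose argument is the closest to our second step. They keep track of a set of positive measure and produce relations among the coefficients by counting lattice points. What we add is Lemma~\ref{elimination}, which keeps track of a segment instead. It tolerates losses of size $\delta^{-\epsilon}$, and it needs neither commutativity nor division, so it applies to matrices directly.

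The other ingredients are adapted from earlier work. The doubling trick in Lemma~\ref{elimination} is Hyers's \cite{hyers}; related devices appear in \cite{gkz,hesaxce}. The first step is modeled on Kaufman's proof of the projection theorem \cite{kaufman}. Lemma~\ref{basis} is a variant of the escape lemmas of \cite{saxce,hesaxce}. Turning sums in the adjoint representation into products of conjugates comes from \cite{bgsud,saxce}, and the successive approximation in the third step is of Solovay--Kitaev type \cite{dawsonnielsen}.

\paragraph{}

Section~\ref{dilates} contains the first step. The other two, and the deduction of Theorem~\ref{main}, occupy Section~\ref{proof}.

\paragraph{}

We call a real Lie group simple when its Lie algebra $\g$ is simple. Since only the identity component matters, we take $G$ connected. We give it the left-invariant Riemannian metric coming from a Euclidean norm on $\g$. Our notation is as follows.
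\begin{itemize}
\item[-] Balls are open, $S^{(\rho)}$ is the open $\rho$-neighborhood of a set $S$, and $A^k$ is the $k$-fold product set. Thus $S^{(\rho)}=S\,B_G(1,\rho)$ for $S\subset G$.
\item[-] Both $x\ll y$ and $x=O(y)$ mean $|x|\leq Cy$, and $x\simeq y$ means $x\ll y\ll x$. The constant $C$ depends only on $G$, on the exponent $\kappa$ fixed below, and on any parameter shown as a subscript.
\item[-] The scale $\delta$ is always small in terms of the other parameters, including $\epsilon$. In particular, constants can be absorbed into $\delta^{-\epsilon}$.
\end{itemize}

\section{Sums of dilates in the adjoint algebra}\label{dilates}

Choose $r_0>0$ so small that, on $B_\g(0,2r_0)$, the maps $X\mapsto e^X$ and $X\mapsto\Ad e^X$ are bi-Lipschitz and $\ad X$ has operator norm at most $\frac12$. This is possible because $\ad$ is injective. The neighborhood in Theorem~\ref{main} will be
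$$U=\exp B_\g(0,r_0).$$
For $g\in U$, the operators $\Ad g^{\pm1}$ have norm at most $2$, so right translation by $g$ is $2$-bi-Lipschitz. Fix an exponent $\kappa\in(0,1]$.

\begin{definition}\label{spread}
A set $A\subset U$ is \emph{$(\delta,\epsilon)$-spread} if it is symmetric, contains $1$, and satisfies the two conditions below.
\begin{itemize}
\item[(a)] For each proper closed connected subgroup $H$, some $a\in A$ has $d(a,H)>\delta^\epsilon$.
\item[(b)] There is a probability measure $\mu$, with finite support contained in $A$, such that $\mu(B_G(x,\rho))\leq\delta^{-\epsilon}\rho^\kappa$ for all $x\in G$ and $\rho\geq\delta$.
\end{itemize}
\end{definition}

Until the end of Subsection~\ref{toball}, $A$ denotes a $(\delta,\epsilon)$-spread set.

Let $\E\subset\End\g$ be the linear span of $\Ad G$, with the Hilbert--Schmidt inner product, and let $m=\dim\E$. It is a unital algebra, and it acts irreducibly on $\g$ because $\g$ is simple. By Wedderburn's theorem \cite[Chapter~XVII]{lang}, a finite-dimensional algebra with a faithful irreducible module has no nonzero proper two-sided ideal. So $\E$ is a simple algebra.

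Let $R_k\subset\E$ be the set of sums of at most $k$ elements of $\pm\Ad(A^k)$. Its elements have norm $O_k(1)$, and
$$R_k=-R_k,\qquad R_k+R_l\subset R_{k+l},\qquad R_kR_l\subset R_{2kl}.$$

\subsection{Escaping from subalgebras}

Condition (a) is used only to find a good basis of $\E$. We need the \L ojasiewicz inequality \cite[Th\'eor\`eme~2, p.~62]{lojasiewicz}: if $\Phi$ is real-analytic on an open subset $\Omega$ of a Euclidean space, with zero set $Z\neq\emptyset$, then for each compact $Q\subset\Omega$ there is $C\geq1$ such that $|\Phi(x)|\geq C^{-1}d(x,Z)^C$ on $Q$. Determinants below are taken in an orthonormal basis of $\E$.

\begin{lemma}\label{basis}
There are $b_1,\dots,b_m\in\Ad(A^m)$ with $|\det(b_1,\dots,b_m)|\geq\delta^{O(\epsilon)}$.
\end{lemma}
\begin{proof}
For $\mathbf Y=(Y_1,\dots,Y_d)$ in $\Omega=B_\g(0,2r_0)^d$, put
$$\Phi(\mathbf Y)=\sum\det(w_1,\dots,w_m)^2,$$
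where the $w_i$ range over the words of length at most $m$ in $\Ad e^{Y_1},\dots,\Ad e^{Y_d}$, the empty word included. The function $\Phi$ is analytic and vanishes at $0$. Let $Z$ be its zero set.

Let $\mathbf Y\in Z$, and let $\mathcal F$ be the unital algebra generated by the $\Ad e^{Y_i}$. The span of the words of length at most $j$ increases strictly with $j$ until it equals $\mathcal F$. So the words of length at most $m$ span $\mathcal F$, and $\mathcal F\neq\E$. The inverse of a matrix is a polynomial in that matrix, hence $\{g\in G\,|\,\Ad g\in\mathcal F\}$ is a proper closed subgroup. Let $H$ be its identity component. The power series of the logarithm shows that $\ad Y_i\in\mathcal F$, so $H$ contains $\exp(\sum t_iY_i)$ for all real $t_i$.

Now choose in $\log A$ a basis of the linear span of $\log A$, whose volume is at least half the supremum over all such bases. Complete it with zeros to a $d$-tuple $\mathbf X=(X_1,\dots,X_d)$. By Cramer's rule, each $a\in A$ can be written $\exp(\sum t_iX_i)$ with $|t_i|\leq2$. For $\mathbf Y$ and $H$ as above, this gives $d(a,H)\ll\|\mathbf X-\mathbf Y\|$ for every $a\in A$. Condition (a) therefore implies $d(\mathbf X,Z)\gg\delta^\epsilon$. By the \L ojasiewicz inequality on the closure of $B_\g(0,r_0)^d$, we get $\Phi(\mathbf X)\geq\delta^{O(\epsilon)}$. One of the boundedly many terms of $\Phi(\mathbf X)$ provides the $b_i$.
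\end{proof}

We fix these elements $b_i$ from now on.

\begin{corollary}\label{ideal}
There is $K=\delta^{-O(\epsilon)}$ such that, for every nonzero $r\in\E$:
\begin{itemize}
\item[(i)] each $z\in\E$ can be written $z=\sum_{i,j}\lambda_{ij}\,b_irb_j$ with $\sum_{i,j}|\lambda_{ij}|\leq K\|z\|/\|r\|$;
\item[(ii)] for each $\xi\in\E$, $\ \max_{i,j}|\langle\xi,b_irb_j\rangle|\geq K^{-1}\|\xi\|\|r\|$;
\item[(iii)] for each $v\in\E$, $\ \max_j\|rb_jv\|\geq K^{-1}\|r\|\|v\|$.
\end{itemize}
\end{corollary}
\begin{proof}
We may assume $\|r\|=1$. The linear map $\E\otimes\E\to\E$ given by $y\otimes y'\mapsto yry'$ is onto, since its image is a nonzero two-sided ideal. By compactness of the unit sphere, it has a right inverse whose norm is bounded independently of $r$. By Lemma~\ref{basis} and Cramer's rule, a unit vector of $\E\otimes\E$ has coordinates at most $\delta^{-O(\epsilon)}$ in the basis $(b_i\otimes b_j)$. This proves (i). For (ii), take $z=\xi$ in (i) and form the inner product with $\xi$. For (iii), take for $z$ the identity, multiply on the right by $v$, and enlarge $K$ by a constant factor.
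\end{proof}

\subsection{Random dilates}

If arbitrary real coefficients are allowed, condition (b) is enough to fill a ball.

\begin{proposition}\label{random}
There are integers $n$ and $k$ and a constant $C$, depending only on $G$ and $\kappa$, such that for some $x_1,\dots,x_n\in[-1,1]$,
$$B_\E(0,\delta^{C\epsilon})\subset(x_1R_k+\dots+x_nR_k)^{(2\delta)}.$$
\end{proposition}
\begin{proof}
Let $r$ and $r'$ be independent random elements of $\Ad A$ with law $\Ad_*\mu$. Since $\Ad$ is bi-Lipschitz on $U$, for $\rho\geq\delta$ the probability that $\|r-r'\|\leq\rho$ is $O(\delta^{-\epsilon}\rho^\kappa)$. For $x=(x_{ij})\in[-1,1]^{m\times m}$, let $\nu_x$ be the law of
$$\sum_{i,j}x_{ij}\,b_i(r-r')b_j.$$
This is a difference of two independent variables with the same law, so its characteristic function $\widehat{\nu_x}$ is nonnegative. Choose $x$ uniformly at random and write $\sinc t=\frac{\sin t}{t}$. Then
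$$\EE_x\,\widehat{\nu_x}(\xi)=\EE_{r,r'}\prod_{i,j}\sinc\langle\xi,b_i(r-r')b_j\rangle.$$
The product is always at most $1$. When $\|r-r'\|>\|\xi\|^{-1/2}$, it is at most $K\|\xi\|^{-1/2}$ by Corollary~\ref{ideal}(ii). Hence
\begin{equation}\label{decay}
\EE_x\,\widehat{\nu_x}(\xi)\leq\delta^{-O(\epsilon)}\|\xi\|^{-\kappa/2}\qquad\text{for }1\leq\|\xi\|\leq\delta^{-2}.
\end{equation}

Let $M=\lceil2(m+2)/\kappa\rceil$, and let $x^1,\dots,x^M$ be independent copies of $x$. Fix a smooth probability density $\varphi$ supported in $B_\E(0,1)$, put $\varphi_\delta(y)=\delta^{-m}\varphi(y/\delta)$, and consider
$$f=\nu_{x^1}*\dots*\nu_{x^M}*\varphi_\delta.$$
We claim that $\EE|\hat f(\xi)|\leq\delta^{-O(\epsilon)}\|\xi\|^{-m-2}$ whenever $\|\xi\|\geq1$. For $\|\xi\|\leq\delta^{-2}$, this follows from \eqref{decay} and independence. For larger $\xi$, it follows from
$$|\hat f(\xi)|\leq|\hat\varphi(\delta\xi)|\ll(\delta\|\xi\|)^{-2m-4}\leq\|\xi\|^{-m-2}.$$
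Since also $|\hat f|\leq1$, we can fix $x^1,\dots,x^M$ so that $\int\|\xi\||\hat f(\xi)|\,d\xi\leq\delta^{-O(\epsilon)}$. By Fourier inversion, $f$ is then $\delta^{-O(\epsilon)}$-Lipschitz.

The function $f$ has integral $1$ and vanishes outside $\Sigma^{(\delta)}$, where $\Sigma=\sum_{l,i,j}x^l_{ij}R_{2m+1}$ has diameter $O(1)$. So $f(y_0)\gg1$ at some point $y_0$, and $f$ is positive on a ball $B_\E(y_0,\delta^{C\epsilon})$. This ball lies in $\Sigma^{(\delta)}$. Subtracting $y_0$ gives $B_\E(0,\delta^{C\epsilon})\subset(\Sigma-\Sigma)^{(2\delta)}$, which is the result with $n=Mm^2$ and $k=4m+2$.
\end{proof}

\section{Proof of the product theorem}\label{proof}

\subsection{From a sum of dilates to a small segment}

Suppose that a segment lies near $x_1R_k+\dots+x_nR_k$, and lift it to $n$-tuples of elements of $R_k$. If the lift is nearly compatible with doubling, then it is nearly linear, and one of its coordinates traces a segment near $R_k$. If it is not, the defect is a relation among the $x_j$, which can be used to remove one of them.

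\begin{lemma}[Elimination]\label{elimination}
Let $n,k\geq1$ be integers, $x_1,\dots,x_n\in[-1,1]$, $v\in\E$ and $\rho,\Delta>0$. Suppose that
$$[0,1]v\subset(x_1R_k+\dots+x_nR_k)^{(\rho)}.$$
Then at least one of the following holds.
\begin{itemize}
\item[(i)] There is $w\in\E$ with $\|w\|\geq(\|v\|-\rho)/n$ and $[0,1]w\subset R_k^{(2\Delta)}$.
\item[(ii)] There are an index $i$ and $v'\in\E$ with $\|v'\|\geq K^{-1}\Delta\|v\|$ and
$$[0,1]v'\subset\Big(\sum_{j\neq i}x_jR_{k'}\Big)^{(\rho')},$$
where $k'=O_k(1)$ and $\rho'=O_k(\rho)$.
\end{itemize}
\end{lemma}
\begin{proof}
For each $t\in[0,1]$, choose $r_1(t),\dots,r_n(t)\in R_k$ with
\begin{equation}\label{lift}
\Big\|tv-\sum_jx_jr_j(t)\Big\|<\rho.
\end{equation}
Write $2t=\omega+t'$ with $\omega\in\{0,1\}$ and $t'\in[0,1]$, and define the defects
$$u_j(t)=2r_j(t)-\omega\,r_j(1)-r_j(t')\in R_{4k}.$$
By \eqref{lift},
\begin{equation}\label{relation}
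\Big\|\sum_jx_ju_j(t)\Big\|\leq4\rho.
\end{equation}

Suppose first that $\|u_j(t)\|\leq\Delta$ for all $j$ and $t$. The function $h_j(t)=r_j(t)-t\,r_j(1)$ is bounded and satisfies $2h_j(t)=h_j(t')+u_j(t)$. Taking suprema gives $\sup\|h_j\|\leq\Delta$, so that $[0,1]r_j(1)\subset R_k^{(2\Delta)}$ for every $j$. By \eqref{lift} with $t=1$, some $r_j(1)$ has norm at least $(\|v\|-\rho)/n$. This is (i).

Otherwise, fix $i$ and $t_0$ with $\|u_i(t_0)\|>\Delta$, and write $u_j=u_j(t_0)$. By Corollary~\ref{ideal}(iii), there is $b\in\{b_1,\dots,b_m\}$ such that $v'=u_ibv$ has norm at least $K^{-1}\Delta\|v\|$. Multiply \eqref{lift} on the left by $u_ib$, and then use \eqref{relation} to substitute for $x_iu_i$. For every $t\in[0,1]$, we obtain
\begin{align*}
tv'&=\sum_jx_j\,u_i\,b\,r_j(t)+O_k(\rho)\\
&=\sum_{j\neq i}x_j\big(u_i\,b\,r_j(t)-u_j\,b\,r_i(t)\big)+O_k(\rho).
\end{align*}
The expressions in parentheses lie in $R_{k'}$ for some $k'=O_k(1)$. This is (ii).
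\end{proof}

Let $n$ and $C$ be as in Proposition~\ref{random}. Fix $\eta\in(0,1)$ and put $s=8^{-n}\eta$. From now on we take $\epsilon$ small enough, in terms of $G$, $\kappa$ and $\eta$, that
\begin{equation}\label{small}
\epsilon<s,\qquad C\epsilon<s,\qquad K\leq\delta^{-s/2}.
\end{equation}

\begin{proposition}\label{segment}
There are $\ell\in[\delta^\eta,\delta^s]$, $w\in\E$ and $k=O(1)$ such that
$$\|w\|\gg\ell\qquad\text{and}\qquad[-1,1]w\subset R_k^{(2\ell^6)}.$$
\end{proposition}
\begin{proof}
Put $\ell_j=\delta^{8^js}$ for $0\leq j\leq n$. Suppose that, for some $j<n$, a segment $[0,1]v$ with $\|v\|\geq\ell_j$ lies within $O(\delta)$ of a sum of $n-j$ sets $x_iR_k$, where $k=O(1)$. For $j=0$, this is true by Proposition~\ref{random}. Apply Lemma~\ref{elimination} with $\Delta=\ell_j^6$. In case (i) we are done, with $\ell=\ell_j$, because $R_k=-R_k$. In case (ii) we have
$$\|v'\|\geq K^{-1}\ell_j^7\geq\ell_j^8=\ell_{j+1},$$
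so we are in the same situation with $j+1$ in place of $j$. There are at most $n=O(1)$ steps, so the implied constants stay bounded. Case (ii) cannot occur $n$ times, for we would then have a vector of norm at least $\ell_n=\delta^\eta$ within $O(\delta)$ of the empty sum $\{0\}$.
\end{proof}

\subsection{From a small segment to a ball in $G$}\label{toball}

We keep $\ell$ and $w$ as in Proposition~\ref{segment}. The next lemma shows that one small element of a product set gives a whole ball at a slightly smaller scale.

\begin{lemma}\label{step}
Let $p\geq1$, and let $X\in\g$ satisfy $e^X\in A^p$ and $0<\|X\|\leq\ell^6$. There is $p'=O(p)$ such that, for every $Y\in\g$ with $\|Y\|\leq\ell^2\|X\|$,
$$d(e^Y,A^{p'})\ll\ell^6\|X\|.$$
\end{lemma}
\begin{proof}
By irreducibility, the map $z\mapsto zX$ from $\E$ to $\g$ is onto. By compactness of the unit sphere of $\g$, we can therefore write $Y=zX$ with $\|z\|\ll\|Y\|/\|X\|\leq\ell^2$. Corollary~\ref{ideal}(i) gives $z=\sum\lambda_{ij}b_iwb_j$, where $|\lambda_{ij}|\ll K\ell\leq\ell^{1/2}$ by \eqref{small}. In particular $|\lambda_{ij}|\leq1$, so each $\lambda_{ij}w$ is within $2\ell^6$ of $R_k$. It follows that $z=r+O(\ell^6)$ for some $r\in R_l$, with $l=O(1)$.

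Write $r=\sum_i\pm\Ad a_i$, with at most $l$ terms and $a_i\in A^l$. With the same signs, consider
$$g=\prod_ia_ie^{\pm X}a_i^{-1}=\prod_i\exp\big(\pm(\Ad a_i)X\big)\in A^{l(p+2l)}.$$
By the Campbell--Hausdorff formula,
$$\log g=rX+O(\|X\|^2)=Y+O(\ell^6\|X\|).\qedhere$$
\end{proof}

\begin{proposition}\label{ball}
For each $\tau\in(0,1)$ there are $\epsilon_0>0$ and an integer $p$, depending only on $G$, $\kappa$ and $\tau$, such that for $\delta$ small enough, every $(\delta,\epsilon_0)$-spread set $A$ satisfies
$$B_G(1,\delta^\tau)\subset(A^p)^{(\delta)}.$$
\end{proposition}
\begin{proof}
Take $\eta=\kappa\tau/(9d)$, and let $\epsilon=\epsilon_0$ satisfy \eqref{small}. Note that $\ell^{9d/\kappa}\geq\delta^\tau$.

We first find one small element. Since $U$ is covered by $O(\ell^{-7d})$ balls of radius $\ell^7$, one of them has $\mu$-measure $\gg\ell^{7d}$. On the other hand, $\ell^{8d/\kappa}\geq\delta$, so a ball of radius $\ell^{8d/\kappa}$ has measure at most $\delta^{-\epsilon}\ell^{8d}\leq\ell^{8d-1}$, which is smaller because $d\geq3$. Hence there are $a,a'\in A$ with $\ell^{8d/\kappa}\leq d(a,a')\leq2\ell^7$. The vector $X_0=\log(a^{-1}a')$ satisfies
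$$e^{X_0}\in A^2,\qquad\ell^{8d/\kappa}\ll\|X_0\|\leq\ell^6.$$

Applying Lemma~\ref{step} repeatedly with $X=X_i$ and $Y=\ell^2X_i$, we get vectors $X_1,X_2,\dots$ with
$$e^{X_i}\in A^{p_i},\qquad p_0=2,\qquad p_{i+1}=O(p_i),\qquad\|X_{i+1}\|\simeq\ell^2\|X_i\|.$$
Let $V_i=\exp B_\g(0,\ell^2\|X_i\|)$. By the same lemma, every point of $V_i$ is within $O(\ell^6\|X_i\|)$ of $A^{p_{i+1}}$. As $V_{i+1}$ contains a ball around $1$ of radius $\gg\ell^4\|X_i\|$, this implies
$$V_i\subset A^{p_{i+1}}V_{i+1}.$$
Take $I=\lceil1/s\rceil$. Then $\|X_I\|\leq\ell^I\leq\delta$, so $V_I\subset B_G(1,\delta)$. Also $V_0$ contains a ball around $1$ of radius $\gg\ell^{2+8d/\kappa}$, hence the ball of radius $\ell^{9d/\kappa}$. Therefore
$$B_G(1,\delta^\tau)\subset V_0\subset A^{p_1+\dots+p_I}B_G(1,\delta),$$
and $p_1+\dots+p_I$ is bounded in terms of $G$, $\kappa$ and $\tau$.
\end{proof}

\subsection{From a ball to growth}

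Small tripling has not been used so far. It enters now, partly through Ruzsa's inequality \cite[Lemma~3.4]{tao}: let $W$ be a nonempty open precompact subset of a unimodular locally compact group, with Haar measure $\vol$. If $\vol(W^3)\leq L\vol(W)$, then any product of $p$ sets, each equal to $W$ or $W^{-1}$, has measure at most $L^{O_p(1)}\vol(W)$. Our group $G$ is unimodular, being connected and simple.

The argument does not require the two exponents in Theorem~\ref{main} to agree. We therefore prove the following more general form, which is also due to de Saxc\'e \cite{saxce}. Theorem~\ref{main} is the case $\theta=\kappa=\sigma$.

\begin{theorem}\label{general}
For all $\theta\in(0,d)$ and $\kappa>0$ there is $\epsilon>0$ such that, if $\delta>0$ is small enough and $A\subset U$ satisfies
\begin{enumerate}
\item $N(A,\delta)\leq\delta^{-\theta-\epsilon}$,
\item $N(A,\rho)\geq\delta^\epsilon\rho^{-\kappa}$ for all $\rho\geq\delta$,
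\item for each proper closed connected subgroup $H$, some $a\in A$ has $d(a,H)>\delta^\epsilon$,
\end{enumerate}
then $N(AAA,\delta)>\delta^{-\epsilon}N(A,\delta)$.
\end{theorem}
\begin{proof}
Decreasing $\kappa$ weakens the second hypothesis, so we may assume $\kappa\leq1$. Let $\tau=\frac{d-\theta}{2d}$, let $\epsilon_0$ and $p$ be given by Proposition~\ref{ball}, and let $\epsilon\leq\epsilon_0/3$. Suppose that $A$ satisfies the three hypotheses and that
$$N(AAA,\delta)\leq\delta^{-\epsilon}N(A,\delta).$$

We check that $S=A\cup A^{-1}\cup\{1\}$ is $(\delta,\epsilon_0)$-spread. Only condition (b) needs proof. Let $\mu$ be the uniform probability measure on a maximal $\delta$-separated subset $F$ of $A$. Given $x\in G$ and $\rho\geq\delta$, let $P$ be a maximal $6\rho$-separated subset of $A$, so that $\card P\gg\delta^\epsilon\rho^{-\kappa}$. For distinct $a,a'\in P$ and any $y,y'\in F\cap B_G(x,\rho)$,
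$$d(ay,a'y')\geq\tfrac12d(a,a')-d(y,y')\geq\rho\geq\delta.$$
By this and left invariance, the products $ay$ with $a\in P$ and $y\in F\cap B_G(x,\rho)$ are $\delta$-separated points of $AA$. Hence
$$\card P\cdot\card\big(F\cap B_G(x,\rho)\big)\ll N(AA,\delta)\leq N(AAA,\delta)\leq\delta^{-\epsilon}\card F.$$
Thus $\mu(B_G(x,\rho))\leq\delta^{-3\epsilon}\rho^\kappa$, as required. Proposition~\ref{ball} now gives
\begin{equation}\label{lower}
\vol\big((S^p)^{(\delta)}\big)\gg\delta^{d\tau}=\delta^{(d-\theta)/2}.
\end{equation}

To bound the same volume from above, let $W=A^{(\delta)}$, so that $\vol(W)\simeq\delta^dN(A,\delta)$. Since right translations by elements of $U$ are $2$-Lipschitz, $W^3\subset(AAA)^{(7\delta)}$, whence $\vol(W^3)\ll\delta^{-\epsilon}\vol(W)$. As $B_G(1,\delta)\subset W^{-1}W$, the set $(S^p)^{(\delta)}$ is covered by $O_p(1)$ products of at most $p+2$ sets $W^{\pm1}$. By Ruzsa's inequality and the first hypothesis,
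$$\vol\big((S^p)^{(\delta)}\big)\leq\delta^{-O_p(\epsilon)}\vol(W)\leq\delta^{d-\theta-O_p(\epsilon)}.$$
The integer $p$ was chosen before $\epsilon$. So for $\epsilon$ small enough, and then $\delta$ small enough, this contradicts \eqref{lower}.
\end{proof}

\end{document}
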